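\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hab}{\mathcal{H}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\tM}{\widetilde{\mathcal{M}}}

\begin{document}
\title{\bf A Fixed Point Proof of the Existence of Bistable Waves
for Monotone Semiflows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fang and Zhao on bistable
traveling waves for monotone semiflows, in discrete and continuous
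time, on the line and on the lattice. The wave is found as a
nonlinear eigenvector by Schauder's theorem. The proof does not need
the intermediate equilibria to be unordered. We also show by an
example that a property of the initial data in the
counter-propagation hypothesis, which the original proof treats as
automatic, cannot be omitted.
\end{abstract}

\section{Introduction}

This paper concerns order-preserving, translation-invariant semiflows
acting on functions from a habitat $\Hab=\R$ or $\Z$ to a Banach
lattice $\X$. Two constant equilibria $0\ll\beta$ are assumed to be
stable, and we look for a monotone traveling wave joining them.

For scalar reaction-diffusion equations such waves were studied by
Fife and McLeod \cite{FM}. Chen \cite{Chen} treated scalar nonlocal
equations, and Yagisita \cite{Yag} treated abstract scalar semiflows.
Fang and Zhao \cite{FZ} proved the general result: a wave exists if a
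counter-propagation condition holds at each intermediate equilibrium.
For a recent application of their theorem, see \cite{GHK}.

We know of two earlier methods for problems of this generality. In
\cite{Yag,FZ}, the time-one map $Q$ is composed with a dilation of
space, and a fixed point is found between two barriers. Removing the
dilation produces two waves with two speeds. One then orders the
speeds and the end states, and uses the hypothesis that intermediate
equilibria are unordered to show that one of the two waves is the
desired one. Giletti and Rossi \cite{GR}, who study periodic
reaction-diffusion equations in $\R^N$, start instead from the
recursion with an obstacle due to Weinberger \cite{Wein}. They
identify a critical speed and pass to the limit along carefully
chosen speeds, times and positions.

We read $Q[\psi]=\psi(\cdot+c)$ as an eigenvalue problem in which
translation replaces multiplication by a scalar. A classical way to
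find a positive eigenvector of a compact operator $A$, going back to
Krein and Rutman \cite{KR}, is to solve $A(u+\epsilon e)=\lambda u$
under a normalization by Schauder's theorem, and to let
$\epsilon\to0$. In the same way, we solve
\begin{equation}\label{eigen}
Q[\phi_n\vee h_n]=\phi_n(\cdot+c_n)
\end{equation}
under a normalization at $x=0$, where the obstacle $h_n$ rises from
$0$ to $\beta$ near $x=n$. The limit is a wave from $0$ to an
equilibrium $\alpha\ne0$. Since the perturbation has one sign, each
$\phi_n$ is also an exact upper solution which reaches $\beta$. If
$\alpha\neq\beta$, this contradicts counter-propagation at $\alpha$.

The proof thus involves one wave, one speed and one intermediate
equilibrium. It needs no dilation, critical speed or comparison of
end states. The lattice and continuous time each require one short
additional argument. We recover the main existence results of
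\cite{FZ}, Theorems 3.1--3.5, without the non-ordering hypothesis
and, on the lattice, without the restriction $\X=C(M,\R^d)$. We do
not revisit the extensions and applications in
\cite[Sections 4--6]{FZ}. All references to \cite{FZ} are to the
arXiv version.

One point in the statement needs care. Both our proof and that of
\cite{FZ} use a neighborhood property, \eqref{nbhd} below, of the
initial data which define counter-propagation. For the data chosen in
\cite{FZ} it holds if $0\ll\alpha\ll\beta$ or $\dim\X<\infty$. It can
fail for boundary equilibria in infinite dimensions, and we show that
\cite[Theorem 3.1]{FZ}, read literally, can then be false. A slightly
different choice of data has the property in all cases.

Several ingredients are borrowed. The obstacle comes from
\cite{Wein}, and selecting a speed by a normalization is familiar
from \cite{BN}. Recentering at a level near $\beta$ and using dyadic
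time steps are in \cite{Yag}. The comparison with the monostable
speeds follows \cite[Lemma 3.4]{FZ}. The extension of a lattice map
to the line is taken from \cite{LZ,FZ}, and the use of Helly's
theorem from \cite{Yag,FZ}.

Section 2 lists the hypotheses, and section 3 contains the existence
proofs. Section 4 gives the counterexample, which the proofs do not
use. The version of Helly's theorem needed for the lattice is proved
in the appendix.

\section{Notation and assumptions}

Let $\X$ be a Banach lattice whose cone $\X^+$ has nonempty interior.
We write $u\ll v$ if $v-u\in\operatorname{Int}\X^+$, and $\vee$,
$\wedge$ for the lattice operations. Fix $\beta\gg0$ and put
$\X_\beta=[0,\beta]$. Let $\C_\beta$ be the set of continuous
functions from $\Hab$ to $\X_\beta$, ordered pointwise. It carries
the topology of locally uniform convergence, which is induced by the
norm $\sum_{k\ge1}2^{-k}\max_{|x|\le k}\|\phi(x)\|$. Points of
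$\X_\beta$ are identified with constant functions.

Let $Q:\C_\beta\to\C_\beta$, let $E$ be the set of its constant fixed
points, and suppose that $0,\beta\in E$. Our hypotheses are as
follows.
\begin{enumerate}
\item[(A1)] ({\it Translation invariance})
$Q[\phi(\cdot+y)]=Q[\phi](\cdot+y)$ for all $y\in\Hab$.
\item[(A2)] ({\it Continuity}) $Q$ is continuous.
\item[(A3)] ({\it Monotonicity}) $\phi\le\psi$ implies
$Q[\phi]\le Q[\psi]$.
\item[(A4)] ({\it Compactness}) $Q[\C_\beta]$ is precompact in
$\C_\beta$.
\item[(A5)] ({\it Stability}) There are $e_0,e_\beta\gg0$ and
$\delta_0,\delta_\beta>0$ such that
\[
Q[\eta e_0]\ll\eta e_0\quad(0<\eta\le\delta_0),\qquad
Q[\beta-\eta e_\beta]\gg\beta-\eta e_\beta\quad(0<\eta\le\delta_\beta).
\]
\end{enumerate}
In \cite{FZ}, (A5) also requires $E\setminus\{0,\beta\}$ to be
totally unordered.

For each $\alpha\in E\setminus\{0,\beta\}$, fix
$v_\alpha^+\in[0,\alpha]$ and $v_\alpha^-\in[\alpha,\beta]$ such that
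$[0,v_\alpha^+]$ is a neighborhood of $0$ in $[0,\alpha]$, and
$[v_\alpha^-,\beta]$ is a neighborhood of $\beta$ in
$[\alpha,\beta]$. Equivalently,
\begin{equation}\label{nbhd}
\alpha\wedge\epsilon\beta\le v_\alpha^+\quad\text{and}\quad
\alpha\vee(1-\epsilon)\beta\ge v_\alpha^-
\quad\text{for all small }\epsilon>0.
\end{equation}
Take nondecreasing functions $\phi_\alpha^\pm\in\C_\beta$ with
\[
\phi_\alpha^+(x)=\begin{cases}v_\alpha^+,&x\le0,\\ \alpha,&x\ge1,\end{cases}
\qquad
\phi_\alpha^-(x)=\begin{cases}\alpha,&x\le-1,\\ v_\alpha^-,&x\ge0,\end{cases}
\]
and define
\begin{align*}
c_+^*(0,\alpha)&=\sup\Big\{q\in\R:
\lim_{k\to\infty,\ x\le qk}Q^k[\phi_\alpha^+](x)=0\Big\},\\
c_-^*(\alpha,\beta)&=\sup\Big\{q\in\R:
\lim_{k\to\infty,\ x\ge-qk}Q^k[\phi_\alpha^-](x)=\beta\Big\}.
\end{align*}
\begin{enumerate}
\item[(A6)] ({\it Counter-propagation})
$c_-^*(\alpha,\beta)+c_+^*(0,\alpha)>0$ for all
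$\alpha\in E\setminus\{0,\beta\}$.
\end{enumerate}

\begin{remark}
The choice in \cite{FZ} is
\begin{equation}\label{FZdata}
v_\alpha^+=\theta^+\alpha,\qquad
v_\alpha^-=\beta-\theta^-(\beta-\alpha),
\end{equation}
with $\theta^\pm\in(0,1]$ maximal subject to
$v_\alpha^+\le\delta_0e_0$ and
$v_\alpha^-\ge\beta-\delta_\beta e_\beta$. The neighborhood property
is asserted and used in the proof of \cite[Lemma 3.4]{FZ}. For these
data it reads $\alpha\wedge\epsilon\beta\le\theta^+\alpha$ and
$(\beta-\alpha)\wedge\epsilon\beta\le\theta^-(\beta-\alpha)$. This is
clear if $0\ll\alpha\ll\beta$, which is the case when $Q$ is
eventually strongly monotone on $\X_\beta$. It is also clear if
$\X=\R^d$, or if $\X=C(M,\R^d)$ with $M$ compact and each component
of $\alpha$ and of $\beta-\alpha$ vanishes everywhere or nowhere. The
choice $v_\alpha^+=\alpha\wedge\delta_0e_0$,
$v_\alpha^-=\alpha\vee(\beta-\delta_\beta e_\beta)$ always satisfies
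\eqref{nbhd}.
\end{remark}

We use two elementary facts without further comment. By (A1) and
(A4), all functions $Q[\phi]$ take their values in one compact set
$K\subset\X_\beta$. A monotone function with values in a compact set
has one-sided limits, including at $\pm\infty$, because any two
cluster values dominate each other.

We also use Schauder's theorem \cite{GD}: {\it a continuous map from
a nonempty convex subset $D$ of a normed space into a compact subset
of $D$ has a fixed point.}

\section{Semiflows on the line and on the lattice}

In all lemmas of this section, $Q$ satisfies (A1)--(A5). Put
$a=\delta_0e_0$ and
\[
p(u)=\min\{r\ge0:u\le ra\},\qquad u\in\X^+.
\]
Since $a\gg0$, the function $p$ is continuous. It is nondecreasing
and vanishes only at $0$. Moreover,
\begin{equation}\label{isol}
p(\alpha)>1\quad\text{for all }\alpha\in E\setminus\{0\}.
\end{equation}
Indeed, if $r=p(\alpha)\in(0,1]$, then
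$\alpha=Q[\alpha]\le Q[ra]\ll ra$, which gives $p(\alpha)<r$. In
particular $p(\beta)>1$, so we can fix $b=\beta-\eta e_\beta$ with
$p(b)>1$ and $b\ll Q[b]\le\beta$.

Finally, let $h_n:\R\to\X_\beta$ be equal to $0$ for $x\le n-1$,
equal to $\beta$ for $x\ge n$, and affine in between.

\subsection{Discrete-time semiflows on the line}

Let $\Hab=\R$, and let $\M$ be the set of nondecreasing functions in
$\C_\beta$. The set $Q[\M]$ is a precompact, translation-invariant
subset of $\M$. By (A1) and (A2),
\begin{equation}\label{ends}
Q[\phi](\pm\infty)=Q[\phi(\pm\infty)]
\quad\text{whenever $\phi(\pm\infty)$ exists.}
\end{equation}

\begin{definition}\label{def}
A pair $(\phi,c)\in\M\times\R$ is a {\it wave} if
$Q[\phi]=\phi(\cdot+c)$. It is an {\it upper front} if
$Q[\phi]\le\phi(\cdot+c)$ and $\phi(+\infty)=\beta$. A wave
$(\psi,c)$ is {\it admissible} if $\psi(-\infty)=0$, $\psi\ne0$, and
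$(\psi,c)$ is a limit of upper fronts.
\end{definition}

For a wave, the limits $\psi(\pm\infty)$ exist, and they belong to
$E$ by \eqref{ends}. We say that the wave connects $\psi(-\infty)$ to
$\psi(+\infty)$. We shall construct an admissible wave, and then show
that under (A6) every admissible wave reaches $\beta$.

\begin{lemma}\label{Lbound}
There are $R>0$ and $\mu\in(0,1)$ such that, for $\phi\in\M$ and
$x\in\R$:
\begin{enumerate}
\item[(1)] if $\phi(x)\le a$, then $p(Q[\phi](x-R))\le\mu$;
\item[(2)] if $(\phi,c)$ is an upper front and $\phi(x)\not\ge b$,
then $c\ge-R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\mu$ with $p(Q[a])<\mu<1$. By \eqref{ends} and $Q[b]\gg b$,
for large $R$ we have
\[
p\big(Q[a\vee h_0](-R)\big)\le\mu,\qquad Q[b\wedge h_1](R)\ge b.
\]
If $\phi(x)\le a$, then $\phi(\cdot+x)\le a\vee h_0$, and (1)
follows. If $\phi(y)\ge b$, then $\phi(\cdot+y)\ge b\wedge h_1$, so
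$Q[\phi](y+R)\ge b$. Thus in (2) the set $\{y:\phi(y)\ge b\}$ is
nonempty, bounded below, and mapped into itself by $y\mapsto y+R+c$.
Hence $R+c\ge0$.
\end{proof}

\begin{lemma}\label{Lfix}
For each $n\ge1$, equation \eqref{eigen} has a solution
$(\phi_n,c_n)\in\M\times[-R,R]$ with $\mu<p(\phi_n(0))<1$. This
solution is an upper front.
\end{lemma}

\begin{proof}
Fix a continuous, strictly decreasing function
$\lambda:\R\to(\mu,1)$, and consider the closed convex set
$D=\{\phi\in\M:\phi(0)\le a\}$. For $\phi\in D$, put
$u=Q[\phi\vee h_n]$. The function
\[
x\longmapsto p(u(x))-\lambda(x)
\]
is continuous and strictly increasing. It is negative at $-R$ by
Lemma \ref{Lbound}(1), and positive for large $x$ because
$u(+\infty)=\beta$. So it has a unique zero $\xi(\phi)$, and
$\xi(\phi)>-R$. This zero depends continuously on $\phi$, since the
signs at $\xi(\phi)\pm\epsilon$ persist under small changes of
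$\phi$.

The map $\phi\mapsto u(\cdot+\xi(\phi))$ is therefore continuous from
$D$ into $D\cap Q[\M]$. By Schauder's theorem it has a fixed point
$\phi_n$. With $c_n=-\xi(\phi_n)<R$ we obtain \eqref{eigen} and
$p(\phi_n(0))=\lambda(-c_n)\in(\mu,1)$. By \eqref{eigen}, (A3) and
\eqref{ends}, $(\phi_n,c_n)$ is an upper front. Since $p(b)>1$, we
have $\phi_n(0)\not\ge b$, and Lemma \ref{Lbound}(2) gives
$c_n\ge-R$.
\end{proof}

Call $\phi$ {\it normalized} if $p(\phi(x))\le1$ for $x<0$ and
$p(\phi(x))\ge\mu$ for $x>0$. This property passes to limits. By
\eqref{isol}, a normalized wave satisfies $\psi(-\infty)=0$ and
$\psi\ne0$.

\begin{lemma}\label{Lexist}
There is an admissible wave.
\end{lemma}

\begin{proof}
The functions $\phi_n$ of Lemma \ref{Lfix} are normalized and lie in
$Q[\M]$. Hence a subsequence of the upper fronts $(\phi_n,c_n)$
converges to some $(\psi,c)$ with $\psi$ normalized. Since $h_n\to0$
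in $\C_\beta$, equation \eqref{eigen} gives $Q[\psi]=\psi(\cdot+c)$.
\end{proof}

\begin{lemma}\label{Lspeed}
If $(\psi,c)$ is an admissible wave and
$\alpha:=\psi(+\infty)\ne\beta$, then
\[
c_-^*(\alpha,\beta)\le c\le-c_+^*(0,\alpha).
\]
\end{lemma}

\begin{proof}
We have $\alpha\in E\setminus\{0,\beta\}$. Take $\epsilon>0$ so small
that \eqref{nbhd} holds and $\gamma:=(1-\epsilon)\beta\not\le\alpha$.

Choose $y$ with $\psi(y)\le\epsilon\beta$. Then
$\psi(y)\le v_\alpha^+$, so $\psi(\cdot+y-1)\le\phi_\alpha^+$ and
\[
\psi(x+y-1+ck)\le Q^k[\phi_\alpha^+](x).
\]
If $q>-c$ and $x=\lfloor qk\rfloor$, the left side tends to
$\alpha\ne0$ as $k\to\infty$. Hence $c_+^*(0,\alpha)\le-c$.

For the other inequality, take upper fronts
$(\phi_n,c_n)\to(\psi,c)$. The pairs $(Q[\phi_n](\cdot-c_n),c_n)$ are
upper fronts with the same limit, so we may assume
$\phi_n\in Q[\M]$. Put
\[
y_n=\inf\{x:\phi_n(x)\ge\gamma\}.
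\]
Then $y_n<+\infty$ because $\beta\gg\gamma$, and $y_n\to+\infty$
because $\psi(x)\not\ge\gamma$ for every $x$. Along a subsequence,
$\phi_n(\cdot+y_n)$ converges to some $\chi\in\M$, and
\[
Q[\chi]\le\chi(\cdot+c),\qquad
\chi(x)\ne\beta\ \text{ for }x<0,\qquad
\chi(x)\ge\gamma\ \text{ for }x>0.
\]
For fixed $x$ and $z$ we have $\phi_n(x+y_n)\ge\phi_n(z)$ when $n$ is
large, so $\chi(x)\ge\psi(z)$. Letting $z\to+\infty$ gives
$\chi\ge\alpha$, and thus $\chi(1)\ge\alpha\vee\gamma\ge v_\alpha^-$.
It follows that $\phi_\alpha^-\le\chi(\cdot+2)$ and
\[
Q^k[\phi_\alpha^-](x)\le\chi(x+2+ck).
\]
If $q>c$ and $x=\lceil-qk\rceil$, the right side is at most
$\chi(-1)\ne\beta$ for all large $k$. Hence
$c_-^*(\alpha,\beta)\le c$.
\end{proof}

\begin{theorem}\label{T1}
Let $\Hab=\R$ and let (A1)--(A6) hold. Then there are $c\in\R$ and a
nondecreasing $\psi\in\C_\beta$, connecting $0$ to $\beta$, such that
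$Q^k[\psi]=\psi(\cdot+ck)$ for all $k\ge0$.
\end{theorem}

\begin{proof}
Take the wave of Lemma \ref{Lexist}. If $\psi(+\infty)\ne\beta$, then
Lemma \ref{Lspeed} contradicts (A6).
\end{proof}

\subsection{Discrete-time semiflows on the lattice}

Let $\Hab=\Z$. Wave profiles are still defined on $\R$, and are
restricted to $\Z$ when $Q$ is applied to them. For
$\phi:\R\to\X_\beta$, set
\[
\tQ[\phi](x)=Q[\phi(\cdot+x)](0),\qquad x\in\R.
\]
The map $\tQ$ preserves order, commutes with all real translations,
and satisfies $\tQ[\phi]=Q[\phi]$ on $\Z$. The values of $\tQ[\phi]$
lie in $K$. By (A2),
\begin{equation}\label{cont}
\phi_n(x_n+i)\to\phi(x+i)\text{ for all }i\in\Z
\quad\Longrightarrow\quad\tQ[\phi_n](x_n)\to\tQ[\phi](x).
\end{equation}
So $\tQ$ satisfies \eqref{ends}, preserves left continuity, and maps
$C(\R,\X_\beta)$ continuously into itself.

Let $\tM$ be the set of nondecreasing, left-continuous functions
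$\R\to\X_\beta$ with precompact range. Convergence in $\tM$ means
pointwise convergence on a dense set. By Proposition \ref{Helly}, it
then holds at every continuity point of the limit, and hence outside
a countable set. By left continuity, limits are unique and preserve
inequalities. Proposition \ref{Helly} and \eqref{cont} also show
that:
\begin{itemize}
\item if $\phi_n\to\phi$ and $y_n\to y$, then
$\phi_n(\cdot+y_n)\to\phi(\cdot+y)$ and $\tQ[\phi_n]\to\tQ[\phi]$;
\item every sequence in $\tQ[\tM]$ has a subsequence converging in
$\tM$.
\end{itemize}
We apply Definition \ref{def} to $(\tQ,\tM)$ in place of $(Q,\M)$.
The proofs of Lemmas \ref{Lbound} and \ref{Lspeed} use only the
properties just listed, so both lemmas remain valid. In the second
proof, pointwise limits are taken at continuity points, and the
resulting statements extend to all points by monotonicity. Only the
construction needs an extra step.

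\begin{lemma}\label{Llattice}
The map $\tQ$ has an admissible wave in $\tM$.
\end{lemma}

\begin{proof}
On $C(\R,\X_\beta)$, define
\[
S_n[\phi](x)=n\int_0^{1/n}\tQ[\phi](x+y)\,dy.
\]
This map agrees with $Q$ on constants and satisfies (A1)--(A3) and
(A5) for the habitat $\R$. The functions $S_n[\phi]$ have Lipschitz
constant $n\|\beta\|$ and take values in the closed convex hull $K'$
of $K$, which is compact. So (A4) holds by the Arzel\`a--Ascoli
theorem. For nondecreasing $\phi$,
\[
\tQ[\phi]\le S_n[\phi]\le\tQ[\phi](\cdot+1/n).
\]
Hence, if $R$ and $\mu$ are the constants of Lemma \ref{Lbound} for
$\tQ$, then $R+1$ and $\mu$ serve for every $S_n$. Lemma \ref{Lfix},
applied to $S_n$ and $h_n$, gives a normalized $K'$-valued function
$\phi_n$ with $\phi_n(+\infty)=\beta$, and a number $c_n$ with
$|c_n|\le R+1$, such that
\[
\tQ[\phi_n\vee h_n]\le\phi_n(\cdot+c_n)
\le\tQ[\phi_n\vee h_n](\cdot+1/n).
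\]
By the first inequality, $(\phi_n,c_n)$ is an upper front for $\tQ$.
By Proposition \ref{Helly}(3), a subsequence converges to some
$(\psi,c)$ with $\psi$ normalized. Both outer terms converge to
$\tQ[\psi]$, so $\tQ[\psi]=\psi(\cdot+c)$.
\end{proof}

\begin{theorem}\label{T2}
Let $\Hab=\Z$ and let (A1)--(A6) hold. Then there are $c\in\R$ and a
nondecreasing, left-continuous $\psi:\R\to\X_\beta$, connecting $0$
to $\beta$, such that $Q[\psi(\cdot+x)](i)=\psi(i+x+c)$ for all
$i\in\Z$ and all $x\in\R$.
\end{theorem}

\begin{proof}
The wave of Lemma \ref{Llattice} reaches $\beta$ by Lemma
\ref{Lspeed} and (A6).
\end{proof}

\subsection{Semiflows periodic in time}

Let $\Hab=\R$ or $\Z$, and let $t$ range over $\R^+$ or $\Z^+$.
Consider order-preserving, translation-invariant maps
$Q_t:\C_\beta\to C(\Hab,\X)$, jointly continuous in $(t,\phi)$, with
$Q_0=I$ and $Q_t[0]=0$. Suppose that, for some time $\omega>0$,
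$Q_\omega$ maps $\C_\beta$ into itself and
$Q_{t+\omega}=Q_t\circ Q_\omega$. As in \cite{FZ}, this case reduces
to the period map.

\begin{theorem}
If $Q_\omega$ fixes $\beta$ and satisfies (A1)--(A6), then there are
$c\in\R$ and a function $U(t,x)$, $\omega$-periodic in $t$ and
nondecreasing in $x\in\R$, such that
$Q_t[U(0,\cdot+x)](0)=U(t,x+ct)$. Moreover, $U(t,-\infty)=0$ and
$U(t,+\infty)=Q_t[\beta]$, uniformly in $t$.
\end{theorem}

\begin{proof}
Let $(\psi,c\omega)$ be the wave of $Q_\omega$ given by Theorem
\ref{T1} or \ref{T2}, and put $U(t,x)=Q_t[\psi(\cdot+x-ct)](0)$.
Periodicity follows from
$Q_\omega[\psi(\cdot+y)]=\psi(\cdot+y+c\omega)$. The limits are
uniform for $0\le t\le\omega$ by joint continuity, and the other
claims are immediate.
\end{proof}

\subsection{Continuous-time semiflows}

Let $\Hab=\R$ or $\Z$, and let $\{Q_t\}_{t\ge0}$ be a semiflow on
$\C_\beta$. Thus $Q_0=I$, $Q_{t+s}=Q_t\circ Q_s$, and $Q_t[\phi]$ is
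jointly continuous. Let $\Sigma$ be the set of its constant
equilibria, and suppose that $0,\beta\in\Sigma$.

\begin{theorem}\label{T4}
Suppose that $Q_t$ satisfies (A1) and (A3)--(A5) for each $t>0$, and
that $Q_1$ satisfies the inequality in (A6) for
$\alpha\in\Sigma\setminus\{0,\beta\}$. Then there are $c\in\R$ and a
nondecreasing $\psi:\R\to\X_\beta$, connecting $0$ to $\beta$, such
that
\begin{equation}\label{ctwave}
Q_t[\psi(\cdot+x)](0)=\psi(x+ct),\qquad x\in\R,\ t\ge0.
\end{equation}
The profile $\psi$ is continuous if $\Hab=\R$ or $c\ne0$.
\end{theorem}

\begin{proof}
If $\Hab=\Z$, waves and upper fronts refer to $\tQ_t$ and $\tM$. Let
$a,b,p,R,\mu$ be those of $Q_1$. By Lemma \ref{Lexist} or
\ref{Llattice}, the map $Q_{2^{-k}}$ has an admissible wave
$(\psi_k,2^{-k}c_k)$. Iterating $2^k$ times, both for this wave and
for the upper fronts which approximate it, shows that $(\psi_k,c_k)$
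is an admissible wave of $Q_1$.

The set $\{x:\psi_k(x)\le a\}$ is nonempty, and it is bounded above
by \eqref{isol}. We translate $\psi_k$ so that the supremum of this
set is $0$; then $\psi_k$ is normalized. By Lemma \ref{Lbound}(1),
the set is mapped into itself by $x\mapsto x-R+c_k$, so $c_k\le R$.
Lemma \ref{Lbound}(2), applied to the approximating upper fronts,
gives $c_k\ge-R$.

By the compactness of $Q_1$, a subsequence of $(\psi_k,c_k)$
converges to some $(\psi,c)$ with $\psi$ normalized. By a diagonal
choice, $(\psi,c)$ is again a limit of upper fronts of $Q_1$. For
$\Hab=\Z$, this choice is made on a countable dense set of common
continuity points of $\psi$ and all $\psi_k$.

For dyadic $t$, the pair $(\psi_k,c_k)$ satisfies \eqref{ctwave} when
$k$ is large, and hence so does $(\psi,c)$. For any $t>0$, take
dyadic $t_j\to t$ with $ct_j\le ct$. Continuity in time and left
continuity of $\psi$ then give \eqref{ctwave}.

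Thus $(\psi,c)$ is an admissible wave of $Q_1$, and
$\psi(+\infty)\in\Sigma$ by \eqref{ctwave} and \eqref{ends}. Lemma
\ref{Lspeed} now forces $\psi(+\infty)=\beta$. If $c\ne0$, then
$\psi$ is continuous because the left side of \eqref{ctwave} is
continuous in $t$.
\end{proof}

\section{A counterexample}

The following result shows that \eqref{nbhd} cannot be dropped from
Theorem \ref{T1}, even if there is only one intermediate equilibrium.

\begin{proposition}
There is a map $Q$, with $\Hab=\R$ and $E=\{0,\alpha,\beta\}$, which
satisfies (A1)--(A5), satisfies (A6) with the data \eqref{FZdata},
and has no nondecreasing wave connecting $0$ to $\beta$.
\end{proposition}

\begin{proof}
Let $\X$ be the space of convergent real sequences $(u_j)_{j\ge0}$
with the supremum norm. Put $e=(1,1,\dots)$, $\beta=2e$ and
$\alpha=(2^{-j})_{j\ge0}$. For $\phi\in\C_\beta$, with components
$\phi_j$, set
\begin{gather*}
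z_j=\min\{1,2^j\phi_j\},\qquad w=\min\{1,2(\phi_0-1)^+\},\\
Z_j(x)=\max\big\{z_0(x+4j)\,z_{j+1}(x-4)^2,\ w(x+4j)\big\},\\
Q[\phi]_j(x)=\int_x^{x+1}
\big(2^{-j}Z_j(y)+(2-2^{-j})\,w(y-2)\big)\,dy.
\end{gather*}
Conditions (A1) and (A3) are clear, and (A2) holds because
$0\le Z_j\le1$ and $2^{-j}\to0$. The functions $Q[\phi]$ are
$2$-Lipschitz, with values in the compact set of sequences
$(2^{-j}s_j+(2-2^{-j})s)_j$, where $s_j,s\in[0,1]$. This gives (A4).
For $0<\eta\le1/4$ we have $Q[\eta e]\le2\eta^2e$ and
$Q[\beta-\eta e]=\beta$. So (A5) holds with $e_0=e_\beta=e$ and
$\delta_0=\delta_\beta=1/4$.

The points $0,\alpha,\beta$ are fixed. Conversely, let $u\in E$. If
$w=0$, then $z_j=z_0z_{j+1}^2$ for all $j$. When $z_0<1$ this gives
$z_j\le z_0^k$ for every $k$, so $u=0$; when $z_0=1$ it gives
$u=\alpha$. If $w>0$, then $z_0=1$, and $z_j=1$ for large $j$ because
$u_j\ge w$. Since $z_{j+1}=1$ now implies $z_j=1$, all $z_j$ equal
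$1$. Then $u_0=1+w$, so $w=\min\{1,2w\}$, whence $w=1$ and $u=\beta$.

We next check (A6). Here $v_\alpha^+=\alpha/4$. If $\phi\le\alpha$
and $\phi\le\theta\alpha$ on $(-\infty,y]$, then
$Q[\phi]\le\theta^2\alpha$ on $(-\infty,y+3]$. Hence
$c_+^*(0,\alpha)\ge3$. If $w=1$ on $[y,\infty)$, then $Q[\phi]=\beta$
on $[y+2,\infty)$. Since $w=1$ at $v_\alpha^-$, we get
$c_-^*(\alpha,\beta)\ge-2$.

Suppose that a wave $(\psi,c)$ connects $0$ to $\beta$, and let $y$
be the largest point with $\psi_0(y)\le1$. Then
$\psi_0(y+1+c)=Q[\psi]_0(y+1)\le1$, so $c\le-1$. Now translate $\psi$
so that $w=1$ on $[0,\infty)$. Because of the term $w(x+4j)$, the
function $Q[\psi]$ has the property
\[
z_j=1\text{ on }[-4j,\infty)\quad\text{for every }j\ge0.
\]
Because of the term $z_0(x+4j)z_{j+1}(x-4)^2$, this property is
preserved by $Q$. Therefore $\psi_0(ck)=Q^k[\psi]_0(0)\ge1$ for all
$k\ge1$. As $c\le-1$, this contradicts $\psi(-\infty)=0$.
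\end{proof}

\section{Appendix}

We prove here the form of Helly's theorem used for the lattice. A
version for $\X=C(M,\R^d)$ is given in \cite[Theorem 7.1]{FZ}.

\begin{proposition}\label{Helly}
The space $\tM$ of section 3.2 has the following properties.
\begin{enumerate}
\item[(1)] Each $\psi\in\tM$ has at most countably many
discontinuities.
\item[(2)] If $\phi_n\to\psi$ in $\tM$, $x_n\to x$, and $\psi$ is
continuous at $x$, then $\phi_n(x_n)\to\psi(x)$.
\item[(3)] A sequence in $\tM$ with values in one compact set has a
convergent subsequence.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) If $\|\psi(x^+)-\psi(x)\|\ge\epsilon$, then
$\|\psi(y)-\psi(x)\|\ge\epsilon$ for all $y>x$. The values of $\psi$
at such points $x$ are thus $\epsilon$-separated. Since the range is
precompact, there are finitely many such points for each
$\epsilon>0$.

(2) Take $r<x<r'$ in the dense set where $\phi_n$ converges. For
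large $n$,
\[
\|\phi_n(x_n)-\phi_n(r)\|\le\|\phi_n(r')-\phi_n(r)\|.
\]
Let $n\to\infty$, and then $r,r'\to x$.

(3) A diagonal subsequence converges on the rationals to a
nondecreasing function $f$. Put $\psi(x)=f(x^-)$. Then $\psi\in\tM$,
and $\psi(r)\le f(r)\le\psi(r')$ for rationals $r<r'$. So
$f(r)\to\psi(x)$ as $r\to x$ at each continuity point $x$ of $\psi$.
The inequality in (2), with $x_n=x$, gives $\phi_n(x)\to\psi(x)$ at
these points, which are dense by (1).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BN} H. Berestycki and L. Nirenberg, Travelling fronts in
cylinders, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}
{\bf 9} (1992), 497--572.

\bibitem{Chen} X. Chen, Existence, uniqueness, and asymptotic
stability of traveling waves in nonlocal evolution equations,
{\it Adv. Differential Equations} {\bf 2} (1997), 125--160.

\bibitem{FZ} J. Fang and X.-Q. Zhao, Bistable traveling waves for
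monotone semiflows with applications, {\it J. Eur. Math. Soc.}
{\bf 17} (2015), 2243--2288; arXiv:1102.4556.

\bibitem{FM} P. C. Fife and J. B. McLeod, The approach of solutions
of nonlinear diffusion equations to travelling front solutions,
{\it Arch. Rational Mech. Anal.} {\bf 65} (1977), 335--361.

\bibitem{GR} T. Giletti and L. Rossi, Pulsating solutions for
multidimensional bistable and multistable equations,
{\it Math. Ann.} {\bf 378} (2020), 1555--1611; arXiv:1901.07256.

\bibitem{GD} A. Granas and J. Dugundji, {\it Fixed Point Theory},
Springer, New York, 2003.

\bibitem{GHK} Q. Griette, F. Herrera and H. Kang, Bistable wavefronts
in the Gurtin--MacCamy population model, arXiv:2609.15853 (2026).

\bibitem{KR} M. G. Krein and M. A. Rutman, Linear operators leaving
invariant a cone in a Banach space, {\it Uspekhi Mat. Nauk} {\bf 3}
(1948), no. 1, 3--95.

\bibitem{LZ} X. Liang and X.-Q. Zhao, Asymptotic speeds of spread and
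traveling waves for monotone semiflows with applications,
{\it Comm. Pure Appl. Math.} {\bf 60} (2007), 1--40.

\bibitem{Wein} H. F. Weinberger, Long-time behavior of a class of
biological models, {\it SIAM J. Math. Anal.} {\bf 13} (1982),
353--396.

\bibitem{Yag} H. Yagisita, Existence of traveling wave solutions for
a nonlocal bistable equation: an abstract approach,
{\it Publ. Res. Inst. Math. Sci.} {\bf 45} (2009), 955--979;
arXiv:0810.3398.

\end{thebibliography}
\end{document}
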